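# A sign argument for linear Dirichlet problems with varying operators and domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Murat showed that relaxed Dirichlet problems with $H$-converging, possibly nonsymmetric, coefficients have a subsequence whose limit is again a relaxed Dirichlet problem, and they gave a corrector. We give shorter proofs of both results in their full generality. The limit problem is identified by observing that its extra term has the sign of the solution and depends linearly on the datum. This requires no regularity estimate, no convergence of fluxes, and no auxiliary uniqueness theorem. The corrector result then follows because the residual of the corrector is compact in $H^{-1}$.

## 1. Introduction

Let $\Omega^\varepsilon$ be arbitrary open subsets of a bounded open set $\Omega\subset\mathbf R^n$, and let $A^\varepsilon$ be measurable matrices, uniformly bounded and coercive, which $H$-converge to $A^0$. This note concerns the limit of the problems

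$$u^\varepsilon\in H^1_0(\Omega^\varepsilon),\qquad -\operatorname{div}(A^\varepsilon Du^\varepsilon)=f\quad\text{in }\Omega^\varepsilon .\tag{1.1}$$

They are special cases of the relaxed Dirichlet problems

$$\begin{cases}u^\varepsilon\in H^1_0(\Omega)\cap L^2(\Omega,\mu^\varepsilon),\\[2pt] \displaystyle\int_\Omega A^\varepsilon Du^\varepsilon\cdot Dy\,dx+\int_\Omega u^\varepsilon y\,d\mu^\varepsilon=\langle f,y\rangle\quad\forall y\in H^1_0(\Omega)\cap L^2(\Omega,\mu^\varepsilon),\end{cases}\tag{1.2}$$

where $\mu^\varepsilon$ belongs to the class of measures $\mathcal M_0^+(\Omega)$ described in Section 2.

The main result of Dal Maso and Murat [8] has two parts. (We quote [8] with the numbering of its arXiv version.) First, there are a subsequence and a measure $\mu^0\in\mathcal M_0^+(\Omega)$, independent of $f$, such that $u^\varepsilon$ converges weakly to the solution $u^0$ of (1.2) with $\varepsilon=0$ ([8], Theorems 5.1 and 5.2). Second, $u^\varepsilon$ is approximated in the energy norm by

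$$v^\varepsilon=\Big(\psi+\sum_{j=1}^n D_j\psi\,z_j^\varepsilon\Big)\,\omega^\varepsilon \tag{1.3}$$

([8], Theorem 7.2). Here $z_j^\varepsilon$ are the correctors of the matrices, $\omega^\varepsilon$ are special solutions with limit $\omega^0$, and $\psi\omega^0$ is close to $u^0$.

Section 3 proves the first part. For a weak limit $u$ of the solutions, set $\gamma=f+\operatorname{div}(A^0Du)$. A Kato type inequality passes to the limit and gives $u\gamma\ge0$. Let $(w,\nu)$ be the pair $(u,\gamma)$ obtained for $f=1$. The datum $f-t$ then gives

$$(u-tw)(\gamma-t\nu)\ge0\qquad\text{for every }t\in\mathbf R .$$

The two factors must change sign at the same value of $t$. Hence $\gamma=u\,\nu/w$ on $\{w>0\}$, and this is the limit equation. The argument replaces the flux convergence theorem of [8] (proved there with Meyers' estimate), the $L^\infty$ bounds, and the uniqueness result for a degenerate equation.

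Section 4 proves the second part. Up to a vanishing error, $v^\varepsilon$ itself solves (1.2) with data that are relatively compact in $H^{-1}(\Omega)$. The first part therefore applies to $v^\varepsilon$, and the limit of these data need not be computed. We do not need the comparison theorem of Section 8 of [8], the theory of $\gamma$-convergence, or the reconstruction of a measure from a solution.

Sections 3 and 4 contain the whole proof. Section 5 is a supplement which recovers the local results and the more general data of [8]. We do not reprove the example or the comparison theorem of that paper.

Several ingredients come from earlier work.

- The extra term and the special solutions go back to Cioranescu and Murat [5], and compactness for a fixed operator to Dal Maso and Mosco [7].
- The formula $\mu^0=\nu/w$ is due to Dal Maso and Garroni [6]. Their method underlies [8] and is still followed in recent work such as [12]. The test function of Lemma 3.3, a variant of Kato's inequality [11], is used in [6] for nonnegative solutions.
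- Testing with solutions of the adjoint equation is the method of Murat and Tartar [13]. For related arguments in unilateral problems see [1].
- Nonlinear monotone problems are treated by Casado-Díaz and Garroni [4] and by Calvo-Jurado and Casado-Díaz [3]. As we recall them, these papers derive pointwise monotonicity of the extra term from corrector estimates. Our use of the parameter $t$ is a pointwise form of Minty's device.
- The computation in Lemma 4.3 is close to Lemma 9.3 of [8], and Lemma 4.4 extends the argument of Proposition 4.8 of [8] to unbounded functions. The truncation in Lemma 5.3 is that of Boccardo and Murat [2].

No result of [1]–[8] is assumed in the proofs.

*Contents*

1. Introduction
2. Preliminaries
3. A global convergence result
4. A global corrector result
5. More general data and local results

## 2. Preliminaries

This section fixes the notation and lists the standard facts used later.

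*Notation*

The set $\Omega\subset\mathbf R^n$, $n\ge1$, is bounded and open, and integrals are over $\Omega$ unless otherwise indicated. The parameter $\varepsilon>0$ runs through a sequence tending to $0$. The norm of $H^1_0(\Omega)$ is $\|Dy\|_{L^2}$, and $\langle\cdot,\cdot\rangle$ is the pairing with $H^{-1}(\Omega)$. The transpose of $A$ is $\overline A$. Recall that $Du=Dv$ a.e. on $\{u=v\}$, and that the operations $u^\pm$ and $u\wedge v=\min(u,v)$ preserve weak convergence of sequences in $H^1_0(\Omega)$.

*Capacity and measures*

We write $\operatorname{cap}$ for the $H^1_0(\Omega)$-capacity, and "q.e." for "outside a set of capacity zero". A set is quasi open if it differs from open sets by sets of arbitrarily small capacity. The following facts are classical (see [9], Chapter 2, and [10], Chapter 4).

- Each $u\in H^1(\Omega)$ has a quasi continuous Borel representative, unique q.e., which we always use. The sets $\{u>t\}$ are quasi open. An a.e. inequality between such functions holds q.e. A sequence converging strongly in $H^1_0(\Omega)$ has a subsequence converging q.e.
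- Finite intersections and countable unions of quasi open sets are quasi open. A quasi open set of Lebesgue measure zero has capacity zero.
- A nonnegative $\nu\in H^{-1}(\Omega)$ is a Radon measure vanishing on sets of capacity zero. Every $y\in H^1_0(\Omega)$ is $\nu$-integrable, and $\langle\nu,y\rangle=\int y\,d\nu$.

The class $\mathcal M_0^+(\Omega)$ consists of the Borel measures $\mu$ with values in $[0,+\infty]$ which vanish on sets of capacity zero and satisfy $\mu(B)=\inf\{\mu(U):U\supseteq B,\ U\text{ quasi open}\}$ for all Borel sets $B$.

*$H$-convergence*

Fix $0<\alpha\le\beta$. All matrices are measurable and satisfy, a.e. in $\Omega$,

$$A\xi\cdot\xi\ge\alpha|\xi|^2,\qquad A\xi\cdot\xi\ge\beta^{-1}|A\xi|^2\qquad\forall\xi\in\mathbf R^n. \tag{2.1}$$

Our standing assumption is that

$$A^\varepsilon\ \ H\text{-converges to }A^0. \tag{2.2}$$

This means that, for each $G\in H^{-1}(\Omega)$, the solutions $\zeta^\varepsilon\in H^1_0(\Omega)$ of $-\operatorname{div}(A^\varepsilon D\zeta^\varepsilon)=G$, $\varepsilon\ge0$, satisfy $\zeta^\varepsilon\rightharpoonup\zeta^0$ in $H^1_0(\Omega)$ and $A^\varepsilon D\zeta^\varepsilon\rightharpoonup A^0D\zeta^0$ in $L^2(\Omega,\mathbf R^n)$. In that case $\overline A{}^\varepsilon$ $H$-converges to $\overline A{}^0$ (see [13]).

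*Relaxed Dirichlet problems*

For $\varepsilon>0$ let $\mu^\varepsilon\in\mathcal M_0^+(\Omega)$ be arbitrary. Set $V^\varepsilon=H^1_0(\Omega)\cap L^2(\Omega,\mu^\varepsilon)$ and

$$a^\varepsilon(u,y)=\int A^\varepsilon Du\cdot Dy\,dx+\int uy\,d\mu^\varepsilon,\qquad \|y\|_\varepsilon^2=\alpha\int|Dy|^2dx+\int y^2d\mu^\varepsilon .$$

The same notation is used for $\varepsilon=0$ once $\mu^0$ is given. The space $V^\varepsilon$ is a Hilbert space, on which

$$\|y\|_\varepsilon^2\le a^\varepsilon(y,y),\qquad |a^\varepsilon(u,y)|\le(\beta/\alpha)\|u\|_\varepsilon\|y\|_\varepsilon . \tag{2.3}$$

To obtain (1.1), take $\mu^\varepsilon(B)=0$ if $\operatorname{cap}(B\setminus\Omega^\varepsilon)=0$, and $\mu^\varepsilon(B)=+\infty$ otherwise. Then $V^\varepsilon=H^1_0(\Omega^\varepsilon)$ by [10], Theorem 4.5.

By the Lax–Milgram lemma, (1.2) has a unique solution $R^\varepsilon f$ for each $f\in H^{-1}(\Omega)$, and

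$$\|R^\varepsilon f\|_\varepsilon\le\alpha^{-1/2}\|f\|_{H^{-1}} . \tag{2.4}$$

Testing with $(R^\varepsilon f)^-$ shows that $R^\varepsilon f\ge0$ when $f\ge0$. The range of $R^\varepsilon$ is dense in $V^\varepsilon$. Indeed, every bounded linear functional on $V^\varepsilon$ has the form $a^\varepsilon(\cdot,y)$, and $a^\varepsilon(R^\varepsilon f,y)=\langle f,y\rangle$ vanishes for all $f$ only if $y=0$. We write $\overline R{}^\varepsilon$ for the solution operator associated with $\overline A{}^\varepsilon$, and we set $w^\varepsilon=R^\varepsilon1$ and $\overline w{}^\varepsilon=\overline R{}^\varepsilon1$.

We call $u$ an *$\varepsilon$-solution with datum $L$* if $u\in H^1(\Omega)\cap L^2(\Omega,\mu^\varepsilon)$ and $a^\varepsilon(u,y)=L(y)$ for all $y\in V^\varepsilon$. No boundary condition is imposed. Finally, for $\chi\in W^{1,\infty}(\Omega)$ the product rule gives

$$a^\varepsilon(\chi u,y)=a^\varepsilon(u,\chi y)+\int u\,A^\varepsilon D\chi\cdot Dy\,dx-\int y\,A^\varepsilon Du\cdot D\chi\,dx . \tag{2.5}$$

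## 3. A global convergence result

In this section we prove the following two statements, which are Theorems 5.2 and 5.1 of [8].

**Theorem 3.1.** *Assume (2.2). There are a subsequence and a measure $\mu^0\in\mathcal M_0^+(\Omega)$ such that*

$$f^\varepsilon\to f^0\ \text{ in }H^{-1}(\Omega)\quad\Longrightarrow\quad R^\varepsilon f^\varepsilon\rightharpoonup R^0f^0\ \text{ in }H^1_0(\Omega). \tag{3.1}$$

**Theorem 3.2.** *Assume (2.2) and let $\mu^0\in\mathcal M_0^+(\Omega)$. These four conditions are equivalent:*

(a) *$w^\varepsilon\rightharpoonup w^0$ in $H^1_0(\Omega)$;*

(b) *$\overline w{}^\varepsilon\rightharpoonup\overline w{}^0$ in $H^1_0(\Omega)$;*

(c) *(3.1) holds;*

(d) *(3.1) holds with $\overline R$ in place of $R$.*

*The sign of the extra term*

**Lemma 3.3.** *Let $u$ be an $\varepsilon$-solution with datum $f\in H^{-1}(\Omega)$. For every $k>0$ and every nonnegative $\phi\in H^1_0(\Omega)$,*

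$$\int A^\varepsilon Du^+\cdot D\phi\,dx\le\langle f,\phi\wedge ku^+\rangle+\frac\beta{4k}\int|D\phi|^2dx . \tag{3.2}$$

*Proof.* The function $y=\phi\wedge ku^+$ belongs to $V^\varepsilon$, is nonnegative, and vanishes on $\{u\le0\}$. Hence $uy\ge0$, and the equation gives $\int A^\varepsilon Du^+\cdot Dy\,dx\le\langle f,y\rangle$. Where $y=\phi$ we have $Dy=D\phi$ a.e. Elsewhere $Dy=kDu^+$ a.e., and by (2.1)

$$A^\varepsilon Du^+\cdot D\phi\le\frac k\beta|A^\varepsilon Du^+|^2+\frac\beta{4k}|D\phi|^2\le A^\varepsilon Du^+\cdot Dy+\frac\beta{4k}|D\phi|^2 .$$

Integration gives (3.2). ∎

The measure $\mu^\varepsilon$ does not appear in (3.2), so $H$-convergence is enough to pass to the limit.

**Lemma 3.4.** *Assume (2.2). Let $f\in H^{-1}(\Omega)$, suppose that $u^\varepsilon=R^\varepsilon f\rightharpoonup u$ in $H^1_0(\Omega)$, and set $\gamma=f+\operatorname{div}(A^0Du)$. Then:*

(i) *$\gamma\ge0$ if $f\ge0$;*

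(ii) *$\langle\gamma,\varphi u\rangle\ge0$ for every nonnegative $\varphi\in C_c^\infty(\Omega)$, whatever the sign of $f$.*

*Proof.* Fix a nonnegative $\phi\in H^1_0(\Omega)$. Put $G=-\operatorname{div}(\overline A{}^0D\phi)$, and let $\phi^\varepsilon\in H^1_0(\Omega)$ solve $-\operatorname{div}(\overline A{}^\varepsilon D\phi^\varepsilon)=G$. Then $\phi^\varepsilon\rightharpoonup\phi$. Testing with $(\phi^\varepsilon)^-$ gives

$$\alpha\int|D(\phi^\varepsilon)^-|^2dx\le-\langle G,(\phi^\varepsilon)^-\rangle\to0 .$$

Consequently

$$\int A^\varepsilon D(u^\varepsilon)^+\cdot D(\phi^\varepsilon)^+dx=\langle G,(u^\varepsilon)^+\rangle+o(1)\to\int A^0Du^+\cdot D\phi\,dx .$$

Apply (3.2) to $u^\varepsilon$ and $(\phi^\varepsilon)^+$, and let $\varepsilon\to0$. With $C$ independent of $k$, we get

$$\int A^0Du^+\cdot D\phi\,dx\le\langle f,\phi\wedge ku^+\rangle+C/k . \tag{3.3}$$

If $f\ge0$, then $u=u^+$ and $\langle f,\phi\wedge ku^+\rangle\le\langle f,\phi\rangle$. Letting $k\to\infty$ proves (i).

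For (ii) take $\phi=\varphi u^+$. Then $\phi\wedge ku^+=\phi$ for large $k$, and $D\phi=0$ a.e. on $\{u\le0\}$. So (3.3) yields $\langle\gamma,\varphi u^+\rangle\ge0$. The same inequality for the datum $-f$ reads $-\langle\gamma,\varphi u^-\rangle\ge0$. Adding the two proves (ii). ∎

*Identification of the limit*

*Proof of Theorem 3.1.* By (2.4) we may pass to a subsequence such that $w^\varepsilon\rightharpoonup w$ in $H^1_0(\Omega)$. We prove (3.1) along this subsequence.

*Step 1: the measure.* We have $w\ge0$, and $\nu=1+\operatorname{div}(A^0Dw)\ge0$ by Lemma 3.4(i). Following [6], define

$$\mu^0(B)=\begin{cases}\displaystyle\int_{B\cap\{w>0\}}\frac{d\nu}{w}&\text{if }\operatorname{cap}(B\cap\{w=0\})=0,\\[6pt] +\infty&\text{otherwise.}\end{cases} \tag{3.4}$$

This is a Borel measure which vanishes on sets of capacity zero. To check its regularity, let $\mu^0(B)<\infty$ and $\eta>0$. Choose open sets $O_j\supseteq B$ with $\nu(O_j\setminus B)<\eta2^{-j}/j$. The set

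$$U=(B\cap\{w=0\})\cup\bigcup_{j\ge1}\big(O_j\cap\{w>1/j\}\big)$$

is quasi open and contains $B$, and $\mu^0(U\setminus B)\le\sum_j j\,\nu(O_j\setminus B)\le\eta$. Thus $\mu^0\in\mathcal M_0^+(\Omega)$.

*Step 2: the sign argument.* Let $f\in L^\infty(\Omega)$ with $0\le f\le1$. Let $u$ be the weak limit of some subsequence of $R^\varepsilon f$, and let $\gamma=f+\operatorname{div}(A^0Du)$. The data $f$ and $1-f$ are nonnegative. Hence $0\le u\le w$ and, by Lemma 3.4(i), $0\le\gamma\le\nu$. By the Radon–Nikodym theorem, $\gamma=h\nu$ with $0\le h\le1$.

Lemma 3.4(ii) for the datum $f-t$ gives $\int\varphi\,(u-tw)(h-t)\,d\nu\ge0$ for all nonnegative $\varphi\in C_c^\infty(\Omega)$. Therefore, at $\nu$-almost every $x$,

$$\big(u(x)-tw(x)\big)\big(h(x)-t\big)\ge0\qquad\text{for all rational }t .$$

Letting $t$ tend to $h(x)$ from below and from above, we find

$$u=hw\qquad\nu\text{-a.e. in }\Omega . \tag{3.5}$$

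*Step 3: the equation.* Since $0\le u\le w$, we have $\int u^2d\mu^0\le\int w\,d\nu<\infty$, so $u\in V^0$. Let $y\in V^0$. Each set $\{|y|>1/j\}$ has finite $\mu^0$-measure, so $y=0$ q.e. on $\{w=0\}$. By (3.4) and (3.5),

$$\int uy\,d\mu^0=\int yh\,d\nu=\langle\gamma,y\rangle=\langle f,y\rangle-\int A^0Du\cdot Dy\,dx .$$

Thus $u=R^0f$. As the weak limit point is unique, $R^\varepsilon f\rightharpoonup R^0f$. By linearity this holds for all $f\in L^\infty(\Omega)$. This space is dense in $H^{-1}(\Omega)$, so (2.4) gives (3.1). ∎

*Proof of Theorem 3.2.* Assume (a). The preceding proof gives (3.1) with $R^0$ replaced by an operator $\hat R$ which depends only on $A^0$ and $w^0$. The same proof, applied to the constant sequence $(A^0,\mu^0)$, gives $R^0=\hat R$. Hence (a) implies (c). The converse follows by taking $f^\varepsilon=1$. In the same way (b) is equivalent to (d). Finally, (c) is equivalent to (d) by (2.4) and the identity $\langle g,R^\varepsilon f\rangle=\langle f,\overline R{}^\varepsilon g\rangle$. ∎

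## 4. A global corrector result

In this section we deduce the corrector result from Section 3. Let $\mu^0\in\mathcal M_0^+(\Omega)$. All the hypotheses below are among those of Theorem 7.2 of [8].

Let $e_1,\dots,e_n$ be the canonical basis of $\mathbf R^n$, and put $\sigma_j^\varepsilon=A^\varepsilon(e_j+Dz_j^\varepsilon)$. The functions $z_j^\varepsilon$ satisfy, for some $p>2$,

$$z_j^\varepsilon\to0\text{ in }L^\infty(\Omega),\qquad (z_j^\varepsilon)\text{ is bounded in }W^{1,p}(\Omega),\qquad \operatorname{div}\sigma_j^\varepsilon\text{ converges in }H^{-1}(\Omega). \tag{4.1}$$

For $\varepsilon\ge0$, the function $\omega^\varepsilon$ is an $\varepsilon$-solution with datum $\lambda^\varepsilon\in H^{-1}(\Omega)$, and

$$\lambda^\varepsilon\to\lambda^0\text{ in }H^{-1}(\Omega),\qquad\omega^\varepsilon\rightharpoonup\omega^0\text{ in }H^1(\Omega), \tag{4.2}$$

$$\sup_{\varepsilon>0}\Big\{\|\omega^\varepsilon\|_{L^\infty}+\int|\omega^\varepsilon|^2d\mu^\varepsilon\Big\}<\infty, \tag{4.3}$$

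$$\omega^0\in L^\infty(\Omega),\qquad\omega^0\ge0,\qquad\lambda^0\ge0, \tag{4.4}$$

$$U\text{ quasi open and }\lambda^0(U)=0\quad\Longrightarrow\quad\operatorname{cap}(U\cap\{\omega^0=0\})=0 . \tag{4.5}$$

For $\psi\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$, define $v^\varepsilon$ by (1.3). If $\psi$ has compact support, then $v^\varepsilon\in H^1_0(\Omega)$.

**Theorem 4.1.** *Assume (2.2) and (4.1)–(4.5). Then:*

(i) *Conditions (a)–(d) of Theorem 3.2 hold.*

(ii) *The set $\{\psi\omega^0:\psi\in C_c^\infty(\Omega)\}$ is dense in $V^0$.*

(iii) *Let $f^\varepsilon\to f^0$ in $H^{-1}(\Omega)$, and let $u^\varepsilon=R^\varepsilon f^\varepsilon$ for $\varepsilon\ge0$. If $\psi\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$ and $v^\varepsilon\in H^1_0(\Omega)$, then*

$$\lim_{\varepsilon\to0}a^\varepsilon(u^\varepsilon-v^\varepsilon,u^\varepsilon-v^\varepsilon)=a^0(u^0-\psi\omega^0,u^0-\psi\omega^0). \tag{4.6}$$

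*In particular,*

$$\limsup_{\varepsilon\to0}\|u^\varepsilon-v^\varepsilon\|_\varepsilon^2\le\beta\int|D(u^0-\psi\omega^0)|^2dx+\int|u^0-\psi\omega^0|^2d\mu^0 . \tag{4.7}$$

**Remark 4.2.** The right hand side of (4.7) vanishes if $u^0=\psi\omega^0$, and by (ii) it can always be made smaller than a given $\delta>0$.

Along the subsequence of Theorem 3.1, the choice $\omega^\varepsilon=w^\varepsilon$, $\lambda^\varepsilon=1$ satisfies (4.2)–(4.5). Only the $L^\infty$ bound needs comment. Lemma 3.3 gives $-\operatorname{div}(A^\varepsilon Dw^\varepsilon)\le1$, and such subsolutions in $H^1_0(\Omega)$ are bounded above by a constant depending only on $\alpha$ and $\Omega$ (see [14]).

Functions satisfying (4.1) are the classical correctors of [13]. Their construction uses the theorems of De Giorgi and Meyers. Here, as in [8], they are part of the data of the statement.

*The residual of the corrector*

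Put $g_j^\varepsilon=\omega^\varepsilon D_j\psi$, so that $v^\varepsilon=\psi\omega^\varepsilon+\sum_jg_j^\varepsilon z_j^\varepsilon$, and define

$$F^\varepsilon=\psi\lambda^\varepsilon-A^\varepsilon D\omega^\varepsilon\cdot D\psi-\sum_j\operatorname{div}(g_j^\varepsilon\sigma_j^\varepsilon). \tag{4.8}$$

**Lemma 4.3.** *Assume (4.1)–(4.3). Then $v^\varepsilon\in L^2(\Omega,\mu^\varepsilon)$, $v^\varepsilon\rightharpoonup\psi\omega^0$ in $H^1(\Omega)$, and $(F^\varepsilon)$ is relatively compact in $H^{-1}(\Omega)$. Moreover, there are numbers $\eta^\varepsilon\to0$ such that*

$$|a^\varepsilon(v^\varepsilon,y)-\langle F^\varepsilon,y\rangle|\le\eta^\varepsilon\|y\|_\varepsilon\qquad\forall y\in V^\varepsilon . \tag{4.9}$$

*If $v^\varepsilon\in H^1_0(\Omega)$, then*

$$\|v^\varepsilon-R^\varepsilon F^\varepsilon\|_\varepsilon\to0 . \tag{4.10}$$

*Proof.* The norms of $g_j^\varepsilon$ in $H^1(\Omega)$, $L^\infty(\Omega)$, and $L^2(\Omega,\mu^\varepsilon)$ are bounded. Together with (4.1) and (4.2), this gives the first two assertions. By (2.5) and the equation for $\omega^\varepsilon$,

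$$a^\varepsilon(v^\varepsilon,y)-\langle F^\varepsilon,y\rangle=\sum_j\Big\{\int z_j^\varepsilon A^\varepsilon Dg_j^\varepsilon\cdot Dy\,dx+\int z_j^\varepsilon g_j^\varepsilon y\,d\mu^\varepsilon\Big\}.$$

This proves (4.9) with $\eta^\varepsilon=C\sum_j\|z_j^\varepsilon\|_{L^\infty}$. Taking $y=v^\varepsilon-R^\varepsilon F^\varepsilon$ gives (4.10).

It remains to prove compactness. The first term of (4.8) converges in $H^{-1}(\Omega)$. The second is bounded in $L^2(\Omega)$, hence relatively compact in $H^{-1}(\Omega)$. For the same two reasons,

$$\operatorname{div}(\theta\sigma_j^\varepsilon)=\theta\operatorname{div}\sigma_j^\varepsilon+\sigma_j^\varepsilon\cdot D\theta$$

is relatively compact for each $\theta\in C_c^\infty(\Omega)$. Let $1/q+1/p=1/2$. By (4.3) and Rellich's theorem on interior subsets, $g_j^\varepsilon\to g_j^0$ in $L^q(\Omega)$. Hölder's inequality gives

$$\limsup_{\varepsilon\to0}\|\operatorname{div}((g_j^\varepsilon-\theta)\sigma_j^\varepsilon)\|_{H^{-1}}\le C\|g_j^0-\theta\|_{L^q},$$

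and $\theta$ can be chosen to make this arbitrarily small. So $\operatorname{div}(g_j^\varepsilon\sigma_j^\varepsilon)$ is relatively compact as well. ∎

*A density result*

Put $\gamma=\lambda^0+\operatorname{div}(A^0D\omega^0)$ and $G_\psi=-\operatorname{div}(A^0D(\psi\omega^0))+\psi\gamma$.

**Lemma 4.4.** *Assume (4.4) and (4.5). Then $\{G_\psi:\psi\in C_c^\infty(\Omega)\}$ is dense in $H^{-1}(\Omega)$.*

*Proof.* Lemma 3.3, applied to $\omega^0$ with $k\to\infty$, gives $\gamma\ge0$. Let $y\in H^1_0(\Omega)$ annihilate every $G_\psi$, that is,

$$\int A^0D(\psi\omega^0)\cdot Dy\,dx+\int\psi y\,d\gamma=0\qquad\forall\psi\in C_c^\infty(\Omega).$$

We must show that $y=0$. Take $\psi=\arctan y_k$, where $y_k\in C_c^\infty(\Omega)$ converges to $y$ in $H^1_0(\Omega)$ and q.e. By dominated convergence, the equality holds for $\psi=\arctan y$.

Let $S(s)=\int_0^s\arctan t\,dt$. Then $S(y)\in H^1_0(\Omega)$ and $\int A^0D\omega^0\cdot DS(y)\,dx=\langle\lambda^0-\gamma,S(y)\rangle$. The equality therefore becomes

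$$\int\frac{\omega^0}{1+y^2}\,A^0Dy\cdot Dy\,dx+\int S(y)\,d\lambda^0+\int\big(y\arctan y-S(y)\big)\,d\gamma=0 .$$

Since $0<S(s)\le s\arctan s$ for $s\ne0$, all three terms are nonnegative, so they vanish. The first gives $Dy=0$ a.e. on $\{\omega^0>0\}$. The second gives $\lambda^0(\{y\ne0\})=0$. By (4.5), $y$ and hence $Dy$ vanish a.e. on $\{\omega^0=0\}$. Thus $Dy=0$ a.e. in $\Omega$, and $y=0$. ∎

*Proof of Theorem 4.1.* (i) By Theorem 3.1, any subsequence has a further subsequence with a limit measure $\hat\mu$. Let $\hat V$ and $\hat R$ be the corresponding space and solution operator. It is enough to show that $\hat R=R^0$.

Let $\psi\in C_c^\infty(\Omega)$, and let $F$ be a limit point of $(F^\varepsilon)$ along this subsequence. By (4.10) and (3.1), $\psi\omega^0=\hat RF$. In particular $\psi\omega^0\in\hat V$. By (4.8), $F=\lambda^0$ in the interior of $\{\psi=1\}$. Choosing $\psi=1$ near the support of a given test function, we obtain

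$$\int\omega^0y\,d\hat\mu=\langle\gamma,y\rangle\qquad\text{for all }y\in\hat V\text{ with compact support.} \tag{4.11}$$

Now apply (4.11) to $\psi y$, with arbitrary $\psi\in C_c^\infty(\Omega)$ and $y\in\hat V$. This gives $\hat RG_\psi=\psi\omega^0$. Since $\omega^0$ is a $0$-solution, (4.11) also holds for $\mu^0$ and $V^0$, so $R^0G_\psi=\psi\omega^0$. By Lemma 4.4, $\hat R=R^0$.

(ii) The operator $R^0\colon H^{-1}(\Omega)\to V^0$ is continuous, has dense range, and maps $G_\psi$ to $\psi\omega^0$. The claim follows from Lemma 4.4.

(iii) It suffices to consider subsequences along which $F^\varepsilon\to F$ in $H^{-1}(\Omega)$. Put $r^\varepsilon=R^\varepsilon(f^\varepsilon-F^\varepsilon)$. By (i), $r^\varepsilon\rightharpoonup r^0=R^0(f^0-F)$, and therefore

$$a^\varepsilon(r^\varepsilon,r^\varepsilon)=\langle f^\varepsilon-F^\varepsilon,r^\varepsilon\rangle\to\langle f^0-F,r^0\rangle=a^0(r^0,r^0).$$

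By (4.10), $\|u^\varepsilon-v^\varepsilon-r^\varepsilon\|_\varepsilon\to0$. Hence $r^0=u^0-\psi\omega^0$, and (4.6) follows from (2.3). Inequality (4.7) follows from (4.6) and (2.1). ∎

## 5. More general data and local results

This section extends the preceding results to the setting of Section 10 of [8]. Except in the final remark, we assume (2.2) and conditions (a)–(d) of Theorem 3.2.

*Convergence of the data*

A sequence $(y^\varepsilon)$, possibly indexed by a subsequence, is called *admissible with limit $y^0$* if $y^\varepsilon\in V^\varepsilon$, $\sup\|y^\varepsilon\|_\varepsilon<\infty$, and $y^\varepsilon\rightharpoonup y^0$ in $H^1_0(\Omega)$. In [8] the next fact is derived from the comparison theorem.

**Lemma 5.1.** *The limit of an admissible sequence belongs to $V^0$.*

*Proof.* For $f\in H^{-1}(\Omega)$, (2.3) gives

$$|\langle f,y^\varepsilon\rangle|=|a^\varepsilon(R^\varepsilon f,y^\varepsilon)|\le C\langle f,R^\varepsilon f\rangle^{1/2}.$$

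In the limit, $|\langle f,y^0\rangle|\le C\langle f,R^0f\rangle^{1/2}\le C\|f\|_{(V^0)'}$. By the Hahn–Banach theorem and the reflexivity of $V^0$, there is $y\in V^0$ with $\langle f,y^0\rangle=\langle f,y\rangle$ for all $f$. Thus $y^0=y$. ∎

Let $L^\varepsilon\in(V^\varepsilon)'$ for $\varepsilon\ge0$. As in [8], we write $L^\varepsilon\to L^0$ if $L^\varepsilon(y^\varepsilon)\to L^0(y^0)$ for every admissible sequence. The norms of $L^\varepsilon$ are then bounded. Otherwise, along a subsequence, there would be $y^\varepsilon$ with $\|y^\varepsilon\|_\varepsilon\to0$ and $L^\varepsilon(y^\varepsilon)=1$.

*Global and local convergence*

Define the localized energy

$$E^\varepsilon_\varphi(u)=\int\varphi\,A^\varepsilon Du\cdot Du\,dx+\int\varphi\,u^2d\mu^\varepsilon .$$

**Theorem 5.2.** *Let $L^\varepsilon\to L^0$, and for $\varepsilon>0$ let $u^\varepsilon$ be an $\varepsilon$-solution with datum $L^\varepsilon$.*

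(i) *If $u^\varepsilon\in V^\varepsilon$, then $u^\varepsilon$ converges weakly in $H^1_0(\Omega)$ to the $0$-solution $u^0\in V^0$ with datum $L^0$, and $E_1^\varepsilon(u^\varepsilon)\to E_1^0(u^0)$.*

(ii) *If $u^\varepsilon\rightharpoonup u^0$ in $H^1(\Omega)$, then $u^0\in L^2_{\rm loc}(\Omega,\mu^0)$, and $a^0(u^0,y)=L^0(y)$ for all $y\in V^0$ with compact support. Moreover, $E^\varepsilon_\varphi(u^\varepsilon)\to E^0_\varphi(u^0)$ for all $\varphi\in C_c^\infty(\Omega)$.*

Part (ii) needs the following information on the fluxes.

**Lemma 5.3.** *Under the hypotheses of (ii), $(\chi u^\varepsilon)$ is admissible for each $\chi\in C_c^\infty(\Omega)$. For each admissible sequence $(y^\varepsilon)$,*

$$y^\varepsilon A^\varepsilon Du^\varepsilon\rightharpoonup y^0A^0Du^0\qquad\text{weakly in }L^1(\Omega,\mathbf R^n).$$

*Proof.* Identity (2.5) with $y=\chi u^\varepsilon$ gives

$$\|\chi u^\varepsilon\|_\varepsilon^2\le L^\varepsilon(\chi^2u^\varepsilon)+C\le C\|\chi u^\varepsilon\|_\varepsilon+C,$$

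which proves the first claim. For the second, we may assume that $A^\varepsilon Du^\varepsilon\rightharpoonup\tau$ in $L^2$. Since $y^\varepsilon\to y^0$ in $L^2$, it suffices to show that $\tau=A^0Du^0$ a.e. on $\{y^0\ne0\}$.

Take $\varphi,\chi\in C_c^\infty(\Omega)$ with $\varphi\ge0$ and $\chi=1$ near $\operatorname{supp}\varphi$. Put $g^\varepsilon=\varphi\,(|y^\varepsilon|\wedge1)$. Let $\zeta^\varepsilon\in H^1_0(\Omega)$ solve $\operatorname{div}(A^\varepsilon D\zeta^\varepsilon)=\operatorname{div}(A^0D(\chi u^0))$. Then $\rho^\varepsilon=\chi u^\varepsilon-\zeta^\varepsilon\rightharpoonup0$ in $H^1_0(\Omega)$.

Let $s^\varepsilon$ be the truncation of $\rho^\varepsilon$ at the levels $\pm(\varepsilon+\|\rho^\varepsilon\|_{L^2}^{1/2})$. Then $s^\varepsilon\to0$ uniformly. The Lebesgue measure of $\{s^\varepsilon\ne\rho^\varepsilon\}$ tends to $0$, so $D\rho^\varepsilon-Ds^\varepsilon\to0$ in $L^1$. The sequence $(g^\varepsilon s^\varepsilon)$ is admissible with limit $0$, and hence

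$$\int A^\varepsilon D\rho^\varepsilon\cdot D(g^\varepsilon s^\varepsilon)\,dx=L^\varepsilon(g^\varepsilon s^\varepsilon)-\int\chi u^\varepsilon g^\varepsilon s^\varepsilon d\mu^\varepsilon-\int A^0D(\chi u^0)\cdot D(g^\varepsilon s^\varepsilon)\,dx\to0 .$$

The left hand side is at least $\alpha\int g^\varepsilon|Ds^\varepsilon|^2dx-C\|s^\varepsilon\|_{L^\infty}$. Therefore $g^\varepsilon D\rho^\varepsilon\to0$ in $L^1$. Since $A^\varepsilon D\zeta^\varepsilon\rightharpoonup A^0D(\chi u^0)$ in $L^2$, we conclude that $\varphi\,(|y^0|\wedge1)(\tau-A^0Du^0)=0$ a.e. As $\varphi$ is arbitrary, the claim follows. ∎

*Proof of Theorem 5.2.* For $f\in H^{-1}(\Omega)$, the sequence $y^\varepsilon=\overline R{}^\varepsilon f$ is admissible with limit $y^0=\overline R{}^0f$.

(i) We have $\langle f,u^\varepsilon\rangle=L^\varepsilon(y^\varepsilon)\to L^0(y^0)=\langle f,u^0\rangle$, so $u^\varepsilon\rightharpoonup u^0$. The norms of $L^\varepsilon$ are bounded, so $(u^\varepsilon)$ is admissible. Hence $E_1^\varepsilon(u^\varepsilon)=L^\varepsilon(u^\varepsilon)\to L^0(u^0)=E_1^0(u^0)$.

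(ii) Let $\chi\in C_c^\infty(\Omega)$. By Lemmas 5.1 and 5.3, $\chi u^0\in V^0$. Identity (2.5) reads

$$\langle f,\chi u^\varepsilon\rangle=L^\varepsilon(\chi y^\varepsilon)+\int u^\varepsilon D\chi\cdot\overline A{}^\varepsilon Dy^\varepsilon dx-\int y^\varepsilon A^\varepsilon Du^\varepsilon\cdot D\chi\,dx .$$

Both integrals pass to the limit by Lemma 5.3. For the first, apply it to the solutions $y^\varepsilon$ of the adjoint problems and to the admissible sequences $(u^\varepsilon D_j\chi)$. The left hand side tends to $\langle f,\chi u^0\rangle=a^0(\chi u^0,y^0)$. Comparison with (2.5) for $\varepsilon=0$ gives $a^0(u^0,\chi y^0)=L^0(\chi y^0)$. The range of $\overline R{}^0$ is dense in $V^0$ and $\chi$ is arbitrary, so the limit equation follows.

Finally,

$$E^\varepsilon_\varphi(u^\varepsilon)=L^\varepsilon(\varphi u^\varepsilon)-\int u^\varepsilon A^\varepsilon Du^\varepsilon\cdot D\varphi\,dx\qquad\text{for all }\varepsilon\ge0,$$

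and by Lemma 5.3 the right hand side converges to its value at $\varepsilon=0$. ∎

*Global and local correctors*

**Corollary 5.4.** *Assume (4.1)–(4.3), let $\psi\in H^2(\Omega)\cap W^{1,\infty}(\Omega)$, and let $u^\varepsilon$ be as in Theorem 5.2(ii). Then*

$$E^\varepsilon_\varphi(u^\varepsilon-v^\varepsilon)\to E^0_\varphi(u^0-\psi\omega^0)\qquad\forall\varphi\in C_c^\infty(\Omega).$$

*The choice $\varphi=1$ is also allowed when $u^\varepsilon,v^\varepsilon\in H^1_0(\Omega)$.*

*Proof.* Along any subsequence for which $F^\varepsilon\to F$ in $H^{-1}(\Omega)$, (4.9) shows that $u^\varepsilon-v^\varepsilon$ is an $\varepsilon$-solution whose datum converges to $L^0-F$. Apply Theorem 5.2. ∎

**Remark 5.5.** Let $U'\subset\subset U\subset\subset\Omega$ be open, and take $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$ and $\varphi=1$ on $U'$. Corollary 5.4 gives (4.7) with integrals over $U'$ on the left and over $U$ on the right. It suffices here that $\psi\in H^2(U)\cap W^{1,\infty}(U)$, since $\psi$ may be cut off away from $\operatorname{supp}\varphi$. This is the local corrector result of [8], Theorems 7.7 and 10.4.

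**Remark 5.6.** Parts (i) and (ii) of Theorem 4.1 remain true without (4.1) and (4.3). These hypotheses were used only to obtain $\omega^0\in L^2_{\rm loc}(\Omega,\hat\mu)$ and (4.11). Both facts follow from Theorem 5.2(ii), applied to $\omega^\varepsilon$ with the limit measure $\hat\mu$. This recovers Theorem 5.4 of [8].
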